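\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\HOM}{\mathsf{HOM}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fiso}{\mathsf F_{\textup{iso}}}
\newcommand{\Liso}{\mathsf L_{\textup{iso}}^{k+1}}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\mset}[1]{\{\!\!\{#1\}\!\!\}}

\title{A Short Route from Lov\'asz to Weisfeiler and Leman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs receive the same number of homomorphisms from every graph of tree width at most~$k$ exactly when the $k$-dimensional Weisfeiler-Leman algorithm fails to tell them apart, and exactly when a linear system of Sherali-Adams type has a nonnegative solution (Dvo\v r\'ak 2010; Dell, Grohe, and Rattan 2018). We give a short, elementary proof of this three-way equivalence.

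The main step writes down a solution of the linear system directly from homomorphism numbers and verifies it using the linear independence of characters. Two short inductions then lead from the solution to the algorithm, and from the algorithm back to homomorphism numbers. The same route proves the corresponding theorem on trees, color refinement, and fractional isomorphism, including Tinhofer's part of it.
\end{abstract}

\section{Introduction}

Lov\'asz~\cite{lov67} showed in 1967 that a graph $G$ is determined up to isomorphism by the numbers $\Hom(F,G)$ of homomorphisms into it. If $F$ is confined to a class $\cF$, the \emph{homomorphism vector} $\HOM_\cF(G):=(\Hom(F,G))_{F\in\cF}$ may retain less information, and one would like to know how much. For the class $\cT$ of trees and the class $\cT_k$ of graphs of tree width at most $k$, the answer comes from two other approaches to graph isomorphism.

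The first approach is combinatorial. \emph{Color refinement} classifies vertices by repeatedly counting their neighbors in the current classes. The \emph{$k$-dimensional Weisfeiler-Leman algorithm} ($k$-WL) classifies $k$-tuples of vertices in a similar way. We recall the definitions in Sections~\ref{sec:tree} and~\ref{sec:tw}.

The second approach is linear programming. Let $G$ and $H$ have vertex sets $V$ and $W$ and adjacency matrices $A$ and $B$. A \emph{fractional isomorphism} is a nonnegative real $(V\times W)$-matrix $X$ that solves
\[
  \Fiso(G,H):\qquad AX=XB,\qquad X\one=\one,\qquad X^T\one=\one .
\]
Its higher-dimensional relative $\Liso(G,H)$ has a variable $X_\pi$ for each $\pi\subseteq V\times W$ with $|\pi|\le k+1$, and the equations
\begin{align}
  \sum_{v\in V}X_{\pi\cup\{(v,w)\}}&=X_\pi &&\text{if $|\pi|\le k$ and $w\in W$,}\tag{L1}\label{L1}\\
  \sum_{w\in W}X_{\pi\cup\{(v,w)\}}&=X_\pi &&\text{if $|\pi|\le k$ and $v\in V$,}\tag{L2}\label{L2}\\
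  X_\pi&=0 &&\text{if $\pi$ is not a partial isomorphism,}\tag{L3}\label{L3}\\
  X_\emptyset&=1.\tag{L4}\label{L4}
\end{align}
Here $\pi$ is a \emph{partial isomorphism} if any two of its pairs $(v,w),(v',w')$ satisfy $v=v'\Leftrightarrow w=w'$ and $vv'\in E(G)\Leftrightarrow ww'\in E(H)$.

\subsection*{Our results}

We give short proofs of the following two theorems, which are Theorems~1 and~3 of Dell, Grohe, and Rattan~\cite{dgr18}.

\begin{theorem}\label{thm:tree}
Any two graphs $G$ and $H$ satisfy either all or none of the following.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\HOM_\cT(G)=\HOM_\cT(H)$.
\item $G$ and $H$ are indistinguishable by color refinement.
\item $\Fiso(G,H)$ is solvable over the nonnegative reals.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tw}
Let $k\ge1$. Any two graphs $G$ and $H$ satisfy either all or none of the following.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
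\item $\HOM_{\cT_k}(G)=\HOM_{\cT_k}(H)$.
\item $G$ and $H$ are indistinguishable by $k$-WL.
\item $\Liso(G,H)$ is solvable over the nonnegative reals.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) was first obtained by Dvo\v r\'ak~\cite{dvo10}. He translates in both directions between formulas of counting logic and linear combinations of labeled graphs (see also~\cite{fss24}), and a separate theorem connects the logic to $k$-WL~\cite{il90,cfi92}. The proof in~\cite{dgr18} encodes colors as tree unfoldings and inverts infinite matrices, and the one in~\cite{djr21} uses game comonads. For trees, Kozachinskiy~\cite{koz25} orders the colors and builds, round by round, trees whose homomorphism numbers grow at different rates. None of these arguments covers (iii). Its equivalence with (ii) is due to Tinhofer~\cite{tin86,tin91} for color refinement, and for $k$-WL it comes from work on the Sherali-Adams hierarchy~\cite{am13,mal14,go15}. Closest to the present paper is the work of Grohe, Rattan, and Seppelt~\cite{grs25}. They relate homomorphism numbers to linear systems through variants of the Specht-Wiegmann theorem, applied to operators that generate the graphs of bounded width.

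We prove each theorem by a single cycle
\[
  \text{(i)}\Longrightarrow\text{(iii)}\Longrightarrow\text{(ii)}\Longrightarrow\text{(i)},
\]
and the savings come from this order. For the first implication, call two tuples of vertices equivalent if they have the same rooted homomorphism numbers. We give a pair of equivalent tuples the weight one over the size of their class, and all other pairs the weight zero. One interpolation lemma shows that this solves the system. The step involves no induction: we neither construct graphs that detect a given color or formula, nor need generators for $\cT_k$. The other two implications use only the recursion that defines the algorithm. In particular, we never have to show that the $k$-WL coloring behaves well when entries of a tuple are permuted, repeated, added, or deleted, as one must in order to turn colors into a solution. No logic, games, or representation theory are involved. The only fact we use without proof is the textbook description of tree width by $k$-trees.

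The individual ingredients have predecessors. Multiplying homomorphism numbers by gluing is standard~\cite{lov12}, and Dvo\v r\'ak already combines it with interpolation. Grouping vertices by rooted homomorphism numbers before interpolating appears in~\cite{gro20,grs25}. Solutions that are uniform on classes, and the idea of reading colors off the support of a solution, go back to~\cite{tin86,am13,go15}. The bijection in our last step is modeled on Hella's pebble game~\cite{hel96}. Our contribution is the route, on which these ideas suffice in their most elementary form.

\section{Preliminaries}

\paragraph{Basics.}
Graphs are finite, undirected, and nonempty, and they are simple unless we explicitly allow loops. (Both theorems are trivial if $G$ or $H$ has no vertices.) We take $V$ and $W$ to be disjoint. The neighborhood of a vertex $x$ is $N(x)$, and $\mset{\cdots}$ denotes a multiset.

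\paragraph{Tree width.}
A \emph{tree decomposition} of $F$ is a tree whose nodes carry subsets of $V(F)$, called \emph{bags}, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The class $\cT_k$ consists of the graphs that have a tree decomposition with bags of size at most $k+1$. A \emph{$k$-tree} is built from a $k$-clique by repeatedly adding a vertex whose neighborhood is an existing $k$-clique. Every graph in $\cT_k$ is a subgraph of a $k$-tree (see~\cite{bod98}).

\paragraph{Comparing multisets.}
We use two criteria for the equality of multisets. The first is a form of the Dedekind-Artin lemma on the linear independence of characters.

\begin{lemma}\label{lem:char}
Let $M$ be a set of real functions on a finite set $\Omega$ that contains the constant~$1$ and is closed under pointwise products. Write $x\sim y$ if $f(x)=f(y)$ for all $f\in M$. If $S,S'\subseteq\Omega$ satisfy
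\[
  \sum_{x\in S}f(x)=\sum_{x\in S'}f(x)\qquad\text{for all }f\in M,
\]
then $|S\cap K|=|S'\cap K|$ for every $\sim$-class $K$.
\end{lemma}

\begin{proof}
Fix $x\in K$, and for each $y\notin K$ choose $f_y\in M$ with $f_y(x)\ne f_y(y)$. The function $p=\prod_{y\notin K}(f_y-f_y(y))$ is a nonzero constant on $K$ and vanishes elsewhere. Multiplied out, it is a linear combination of members of $M$, so it has the same sum over $S$ and over $S'$.
\end{proof}

\begin{lemma}\label{lem:supp}
Let $Y$ be a real $(I\times J)$-matrix whose row and column sums all equal $s\ne0$. If $a$ and $b$ are maps on $I$ and $J$ with $a(i)=b(j)$ whenever $Y_{ij}\neq0$, then $\mset{a(i):i\in I}=\mset{b(j):j\in J}$.
\end{lemma}

\begin{proof}
For each value $c$, the rows in $a^{-1}(c)$ and the columns in $b^{-1}(c)$ cover the same nonzero entries. Adding these up gives $s\,|a^{-1}(c)|=s\,|b^{-1}(c)|$.
\end{proof}

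\section{Homomorphisms from trees}\label{sec:tree}

This section shows the method in its simplest setting. Section~\ref{sec:tw} does not depend on it.

\subsection{Color refinement and rooted trees}

Color refinement assigns to each $x\in V\cup W$ the colors $C_0(x)=1$ and $C_{i+1}(x)=\mset{C_i(y):y\in N(x)}$. The graphs are \emph{indistinguishable} if $\mset{C_i(v):v\in V}=\mset{C_i(w):w\in W}$ for every $i$.

For a rooted tree $T$, let $\Hom(T;x)$ count the homomorphisms from $T$ to the graph containing $x$ that send the root to $x$. The one-vertex tree gives the constant function $1$, and identifying the roots of two trees multiplies their functions. So Lemma~\ref{lem:char} applies to the functions $\Hom(T;\cdot)$ on $V\cup W$. If $T^+$ arises from $T$ by adding a new root adjacent to the old one, then
\begin{equation}\label{eq:plus}
  \Hom(T^+;x)=\sum_{y\in N(x)}\Hom(T;y).
\end{equation}

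\subsection{Proof of Theorem~\ref{thm:tree}}

(i) $\Rightarrow$ (iii): Let $\sim$ be the relation of Lemma~\ref{lem:char}. By (i), each $\Hom(T;\cdot)$ has the same sum over $V$ and over $W$. Hence each class $K$ has the same number $n_K\ge1$ of vertices in $G$ as in $H$. By~\eqref{eq:plus}, the lemma also applies to $N(x)$ and $N(x')$ whenever $x\sim x'$. Hence all vertices of a class $K$ have the same number $d_{KL}$ of neighbors in a class $L$. Counting edges of $G$ gives $n_Kd_{KL}=n_Ld_{LK}$.

Put $X_{vw}=1/n_K$ if $v$ and $w$ lie in the same class $K$, and $X_{vw}=0$ otherwise. All row and column sums of $X$ are $1$, and for $v\in K$ and $w\in L$ we have
\[
  (AX)_{vw}=d_{KL}/n_L=d_{LK}/n_K=(XB)_{vw}.
\]

\medskip\noindent
(iii) $\Rightarrow$ (ii): Let $X$ be a fractional isomorphism. By Lemma~\ref{lem:supp}, it suffices to show that $X_{vw}\ne0$ implies $C_i(v)=C_i(w)$. This is clear for $i=0$. Assume it for $i$, and let $p\in\{0,1\}^V$ and $q\in\{0,1\}^W$ be the indicator vectors of one color of $C_i$. Then $Xq=p$ and $X^Tp=q$. The vectors $a=Ap$ and $b=Bq$ count neighbors of this color. From $AX=XB$ and its transpose we get $Xb=a$ and $X^Ta=b$. Thus $a^TXb=a^Ta=b^Tb$, and
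\[
  \sum_{v,w}X_{vw}(a_v-b_w)^2=a^Ta+b^Tb-2a^TXb=0 .
\]
So $X_{vw}\neq0$ implies $a_v=b_w$. Since the color was arbitrary, it implies $C_{i+1}(v)=C_{i+1}(w)$.

\medskip\noindent
(ii) $\Rightarrow$ (i): If $T_1,\dots,T_s$ are the subtrees at the children of the root of $T$, then $\Hom(T;x)=\prod_{j}\sum_{y\in N(x)}\Hom(T_j;y)$. By induction on $i$, the number $\Hom(T;x)$ therefore depends only on $C_i(x)$ when $T$ has height at most $i$. Now sum over $V$ and over $W$.\qed

\section{Homomorphisms from bounded tree width}\label{sec:tw}

Fix $k\ge1$. Let $\Omega_\ell$ be the disjoint union of $V^\ell$ and $W^\ell$. In particular, each of the two graphs has its own empty tuple.

\subsection{The Weisfeiler-Leman algorithm}

The \emph{atomic type} $\atp(\bar x)$ of a tuple records which of its entries are equal and which are adjacent. We write $\bar xz$ for $\bar x$ with $z$ appended, and $\bar x[z/j]$ for $\bar x$ with its $j$th entry replaced by $z$. The algorithm $k$-WL colors each $\bar x\in\Omega_k$ by $C^k_0(\bar x)=\atp(\bar x)$ and
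\begin{align*}
  C^k_{i+1}(\bar x)&=\bigl(C^k_i(\bar x),\ \mset{\sigma_i(\bar x,z):z\text{ a vertex of the graph of }\bar x}\bigr),\quad\text{where}\\
  \sigma_i(\bar x,z)&=\bigl(\atp(\bar xz),\ C^k_i(\bar x[z/1]),\ \dots,\ C^k_i(\bar x[z/k])\bigr).
\end{align*}
The graphs are \emph{indistinguishable} if $\mset{C^k_i(\bar v):\bar v\in V^k}=\mset{C^k_i(\bar w):\bar w\in W^k}$ for every $i$. This is the same as comparing the colors once the partition of $\Omega_k$ has become stable.

\subsection{Rooted graphs}

For $0\le\ell\le k+1$, an \emph{$\ell$-rooted graph} is a graph $F$, possibly with loops, together with roots $r_1,\dots,r_\ell\in V(F)$, not necessarily distinct. We require that $F$ has a tree decomposition with bags of size at most $k+1$ in which one bag, the \emph{root bag}, contains all roots. For $\bar x\in\Omega_\ell$, let $\Hom(F;\bar x)$ count the homomorphisms from $F$ to the graph of $\bar x$ that send each $r_j$ to $x_j$. This number is $0$ if $F$ has a loop. We call $\bar x,\bar y\in\Omega_\ell$ \emph{equivalent}, and write $\bar x\sim\bar y$, if $\Hom(F;\bar x)=\Hom(F;\bar y)$ for all $\ell$-rooted $F$.

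\begin{lemma}\label{lem:glue}
For $1\le\ell\le k+1$, the functions $\Hom(F;\cdot)$ on $\Omega_\ell$ include the constant $1$ and are closed under pointwise products.
\end{lemma}

\begin{proof}
The graph consisting of $\ell$ distinct isolated roots gives the constant $1$. Given $F$ and $F'$, take their disjoint union and identify $r_j$ with $r'_j$ for each $j$, keeping loops and merging parallel edges. The result has the function $\Hom(F;\cdot)\Hom(F';\cdot)$. To decompose it, join the two root bags by an edge and carry out the identifications in all bags. No bag grows. Each merged vertex lies in both root bags, so the bags containing it still form a subtree.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $\bar x,\bar y\in\Omega_\ell$ be equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\atp(\bar x)=\atp(\bar y)$.
\item The tuples stay equivalent if both are permuted in the same way, or if both lose their last entry.
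\item For $\ell<m\le k+1$, each class of $\Omega_m$ contains as many tuples that begin with $\bar x$ as tuples that begin with $\bar y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start from $\ell$ isolated roots. Joining $r_i$ to $r_j$ gives the indicator function of adjacency of the $i$th and $j$th entries. Identifying them instead gives the indicator function of equality.

(b) For the first claim, permute the roots. For the second, add an isolated $\ell$th root to a given $(\ell-1)$-rooted graph, and attach to the root bag a new bag consisting of all roots. The new function ignores the last entry and otherwise agrees with the old one.

(c) Let $F$ be $m$-rooted, and let $F^\circ$ be the same graph with only $r_1,\dots,r_\ell$ regarded as roots. Then
\[
  \sum_{\bar z}\Hom(F;\bar x\bar z)=\Hom(F^\circ;\bar x)=\Hom(F^\circ;\bar y)=\sum_{\bar z}\Hom(F;\bar y\bar z),
\]
where $\bar z$ ranges over the $(m-\ell)$-tuples of the respective graph. Apply Lemmas~\ref{lem:char} and~\ref{lem:glue}.
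\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}

(i) $\Rightarrow$ (iii): Below, (a)--(c) refer to Lemma~\ref{lem:equiv}. Assertion (i) says that the two empty tuples are equivalent. So by (c), the class of any tuple $\bar x$ has the same number $n(\bar x)\ge1$ of members in $G$ as in $H$. Given $\pi$, list its pairs without repetition as $(v_1,w_1),\dots,(v_\ell,w_\ell)$ and put
\[
  X_\pi=\begin{cases}1/n(\bar w)&\text{if }\bar v\sim\bar w,\\ 0&\text{otherwise.}\end{cases}
\]
By (b), the order of the list does not matter. Equation~\eqref{L4} is clear, and~\eqref{L3} follows from~(a). The definition is symmetric in $G$ and $H$, so it remains to check~\eqref{L1}. Let $\ell\le k$ and $w\in W$.

If $w=w_j$ for some $j$, then the term for $v=v_j$ is $X_\pi$, and all other terms vanish by~\eqref{L3}. Otherwise, the term for $v$ is computed from the tuples $\bar vv$ and $\bar ww$. If $\bar v\not\sim\bar w$, then both sides of~\eqref{L1} vanish by~(b). If $\bar v\sim\bar w$, let $e$ be the number of $v\in V$ with $\bar vv\sim\bar ww$. By (c), each of the $n(\bar w)$ tuples of $G$ that are equivalent to $\bar v$ has exactly $e$ extensions equivalent to $\bar ww$. By (b), no other $\ell$-tuple of $G$ has any. Hence $n(\bar ww)=e\cdot n(\bar w)$, and
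\[
  \sum_{v\in V}X_{\pi\cup\{(v,w)\}}=\frac{e}{n(\bar ww)}=\frac1{n(\bar w)}=X_\pi .
\]

\medskip\noindent
(iii) $\Rightarrow$ (ii): Let $X$ be a nonnegative solution. By~\eqref{L1}, removing a pair from $\pi$ cannot decrease $X_\pi$, so
\begin{equation}\label{eq:down}
  X_\pi\ne0\text{ and }\pi'\subseteq\pi\quad\Longrightarrow\quad X_{\pi'}\ne0 .
\end{equation}
For $\bar v\in V^k$ and $\bar w\in W^k$, let $\pi(\bar v,\bar w)=\{(v_1,w_1),\dots,(v_k,w_k)\}$. Summing out one entry at a time with~\eqref{L1} or~\eqref{L2} shows that the $(V^k\times W^k)$-matrix $(X_{\pi(\bar v,\bar w)})$ has all row and column sums equal to $X_\emptyset=1$. By Lemma~\ref{lem:supp}, it therefore suffices to prove for all $i$ that
\[
  X_{\pi(\bar v,\bar w)}\ne0\quad\Longrightarrow\quad C^k_i(\bar v)=C^k_i(\bar w).
\]
For $i=0$ this is~\eqref{L3}. Assume it for $i$, and let $\pi=\pi(\bar v,\bar w)$ satisfy $X_\pi\ne0$. The matrix $Y_{vw}=X_{\pi\cup\{(v,w)\}}$ has all row and column sums equal to $X_\pi$. Suppose that $Y_{vw}\neq0$. Then $\atp(\bar vv)=\atp(\bar ww)$ by~\eqref{L3}. Moreover, $\pi(\bar v[v/j],\bar w[w/j])\subseteq\pi\cup\{(v,w)\}$ for each $j$, so~\eqref{eq:down} and the induction hypothesis give $C^k_i(\bar v[v/j])=C^k_i(\bar w[w/j])$. Thus $\sigma_i(\bar v,v)=\sigma_i(\bar w,w)$. Lemma~\ref{lem:supp} applied to $Y$, together with $C^k_i(\bar v)=C^k_i(\bar w)$, now yields $C^k_{i+1}(\bar v)=C^k_{i+1}(\bar w)$.

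\medskip\noindent
(ii) $\Rightarrow$ (i): Let $F\in\cT_k$ be a subgraph of a $k$-tree $\hat F$. Since (ii) implies $|V|=|W|$, adding an isolated vertex to $F$ multiplies $\Hom(F,G)$ and $\Hom(F,H)$ by the same positive number. So we may assume $V(F)=V(\hat F)$.

Let $\hat F_0\subset\dots\subset\hat F_m=\hat F$ be the stages in the construction of $\hat F$. We regard every $k$-clique as a tuple. The clique $\hat F_0$ is ordered arbitrarily, and when $u$ is attached to $\bar s$, the new $k$-cliques are $\bar s[u/1],\dots,\bar s[u/k]$. For $t=0,\dots,m$, we construct a bijection $g\mapsto g'$ from the maps $V(\hat F_t)\to V$ to the maps $V(\hat F_t)\to W$ such that
\begin{align}
  g(a)g(b)\in E(G)&\iff g'(a)g'(b)\in E(H)&&\text{for all edges $ab$ of $\hat F_t$,}\label{eq:edges}\\
  C^k_{m-t}(g(\bar s))&=C^k_{m-t}(g'(\bar s))&&\text{for all $k$-cliques $\bar s$ of $\hat F_t$.}\label{eq:cliques}
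\end{align}
For $t=0$, take a bijection $V^k\to W^k$ that preserves $C^k_m$, and hence atomic types. It exists by~(ii).

Now let $t<m$, put $i=m-t-1$, and suppose that $\hat F_{t+1}$ arises by attaching $u$ to $\bar s$. For each $g$, equation~\eqref{eq:cliques} and the definition of $C^k_{i+1}$ provide a bijection $\varphi_g\colon V\to W$ with
\[
  \sigma_i(g(\bar s),v)=\sigma_i(g'(\bar s),\varphi_g(v))\qquad\text{for all }v\in V.
\]
Match the extension of $g$ by $u\mapsto v$ with the extension of $g'$ by $u\mapsto\varphi_g(v)$. This is again a bijection. The first entry of $\sigma_i$ gives~\eqref{eq:edges} for the new edges, and the other $k$ entries give~\eqref{eq:cliques} for the new cliques. The old cliques still satisfy~\eqref{eq:cliques}, because $C^k_{i+1}$ determines $C^k_i$.

For $t=m$, condition~\eqref{eq:edges} shows that $g$ is a homomorphism from $F$ to $G$ exactly when $g'$ is one from $F$ to $H$. Hence $\Hom(F,G)=\Hom(F,H)$.\qed

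\section{Conclusions}

We have proved both characterizations by passing from homomorphism numbers to the linear system first and to the algorithm only afterwards. The proof of Theorem~\ref{thm:tw} shows a little more than is stated. Nonnegativity was used only to obtain~\eqref{eq:down}. So if $\Liso(G,H)$ has any real solution whose support is closed under subsets, then it has one whose nonzero entries are unit fractions.

The method rests on closure under gluing, and Lemma~\ref{lem:char} multiplies arbitrarily many functions. Some such unboundedness is necessary, since for every $d$, trees of degree at most $d$ distinguish strictly fewer graphs than all trees~\cite{grs25}. Paths are not closed under gluing, and our argument does not address the results of~\cite{dgr18,grs25} that relate paths and path width to solutions of arbitrary sign.

\end{document}
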